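# A short proof that languages, tree languages and simulation satisfy the same fixed point identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ésik proved that (context-free) languages, (regular) tree languages and simulation classes of (regular) synchronization trees satisfy the same identities in composition, tupling, sum and least fixed point. We give a short, self-contained proof. Its core is one induction on terms and one finite system of equations, and the same argument covers languages and processes.

## 1. The theorem and its history

The notation is recalled in Section 2.

**Theorem 1** (Ésik [8, Theorem 3.1]). *Let $t,t':n\to p$ be terms. If $t=t'$ holds throughout one of the following nine classes, then it holds throughout all of them:*

1. *the power-set theories;*
2. *the theories $\mathbf{Lang}_A$; the theories $\mathbf{CFL}_A$;*
3. *the theories $\mathbf{TreeLang}_\Sigma$; the theories $\mathbf{Reg}_\Sigma$;*
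4. *the theories $\mathbf{SST}_\Sigma$; the theories $\mathbf{SRST}_\Sigma$;*
5. *the theories $\mathbf{SST}_A$; the theories $\mathbf{SRST}_A$.*

*Here $A$ ranges over sets and $\Sigma$ over ranked sets. In items 2 and 5 one may instead fix a two-element set $A$.*

**Previous work.** Ésik [7] axiomatized the identities of simulation and showed that they are those of monotone functions on complete lattices. For regular expressions, Cohen [4] showed that simulation equivalence implies equality under all interpretations as tree languages in one variable. The only proof of Theorem 1 that I know is the one in [8]. It has three stages.

- It describes the free $\omega$-continuous idempotent grove theories, using free grove theories [3] and Bloom's ideal completion theorem [2].
- It embeds the simulation classes of regular trees in these free theories, using König's lemma.
- It constructs three further embeddings, one of them by means of a simulation game.

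**What is new.** The contribution is the proof. It rests on a transfer theorem (Theorem 3): if a theory has "independent constructors", then its identities hold in every theory with least prefixed points and finite meets. Independence is a one-step condition that does not mention fixed points, and it takes a few lines to check in each case.

We need no free theories, completions, normal forms, games or König's lemma. We use no result from the literature beyond the definitions of the structures in Theorem 1.

The proof also closes a gap. The arXiv version of [8] asserts that $\mathbf{SST}_\Sigma$ is $\omega$-continuous, and uses this to pass from regular to arbitrary trees. That assertion is false (Remark 6), and we do not use it.

**Borrowed ideas.** We reason by Park induction [10], in the form used in [6, 7]. Lemma 2 is a local version of the fixed point approximation argument of abstract interpretation [5]. Taking meets over a finite set of subterm values goes back to McKinsey [9]. The two codings in Lemma 4 adapt those of [8, Section 5]. Lemma 5 uses the initial chain argument of Adámek [1].

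## 2. Definitions

**Theories and terms.** A *theory* $T$ is a category with objects $0,1,2,\dots$ in which $n$ is the $n$-fold coproduct of $1$, with distinguished injections $\pi_1,\dots,\pi_n:1\to n$. Composition is written in diagrammatic order. A morphism $n\to p$ is thus a tuple $\langle f_1,\dots,f_n\rangle$ of morphisms $1\to p$, and we identify $T(n,p)$ with $T(1,p)^n$. The identity is $\mathbf 1_p=\langle\pi_1,\dots,\pi_p\rangle$.

The theories in Theorem 1 also have a componentwise order, sum and zero. They have a *dagger*, which sends $f:n\to n+p$ to the least solution $f^\dagger:n\to p$ of $x=f\cdot\langle x,\mathbf 1_p\rangle$. Lemma 5 proves that this solution exists. A *subalgebra* is a subtheory closed under $+$, $0$ and $\dagger$.

*Terms* are built from sorted variables, the $\pi_i$ and $0$ by composition, tupling, sum and dagger. A variable $n\to k$ can be replaced by a tuple of $n$ fresh variables $1\to k$. We therefore assume that each variable has a sort $1\to k$, and call $k$ its *rank*.

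**Power-set theories.** For a theory $T$, let $P(T)(1,p)$ consist of all subsets of $T(1,p)$, ordered by inclusion, with union as sum and injections $\{\pi_i\}$. For $L:1\to p$ and $K=\langle K_1,\dots,K_p\rangle:p\to q$, the set $L\cdot K$ consists of all $f\cdot\langle g_1,\dots,g_m\rangle$ such that, for some map $\rho:\{1,\dots,m\}\to\{1,\dots,p\}$,
$$f\cdot\langle\pi_{\rho(1)},\dots,\pi_{\rho(m)}\rangle\in L\quad\text{and}\quad g_i\in K_{\rho(i)}\ \text{ for all } i.$$
When this makes $P(T)$ a theory, it is called a *power-set theory*.

Words over $A\cup\{z_1,\dots,z_p\}$ under substitution yield the power-set theory $\mathbf{Lang}_A$. Likewise, finite $\Sigma$-trees in the variables $z_1,\dots,z_p$, written as words in prefix notation, yield $\mathbf{TreeLang}_\Sigma$. In both, $L\cdot K$ is obtained from the members of $L$ by replacing each occurrence of each $z_i$, independently, by a member of $K_i$. The subalgebras generated by the finite sets are $\mathbf{CFL}_A$ and $\mathbf{Reg}_\Sigma$, the context-free languages and the regular tree languages.

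**Synchronization trees.** A *synchronization tree* $1\to p$ over $\Sigma$ is a countable rooted hypertree. An edge $v\to(v_1,\dots,v_k)$ is labelled by a letter of rank $k$ or, if $k=0$, possibly by one of the exits $\mathsf{ex}_1,\dots,\mathsf{ex}_p$. The root is not a target. Every other vertex is reachable from it and occurs exactly once as a target.

The tree $0$ has no edges, and $\pi_i$ is a single $\mathsf{ex}_i$-edge. Sum merges roots. The composite $f\cdot y$ replaces each $\mathsf{ex}_i$-edge of $f$ by a copy of $y_i$ rooted at the source of that edge.

A *simulation* from $x$ to $y$ is a relation between their vertices that relates the roots and has the following property: if $v$ is related to $w$, then each edge leaving $v$ is matched by an equally labelled edge leaving $w$, with corresponding targets related. Write $x\le y$ if a simulation exists.

The quotient by mutual simulation is $\mathbf{SST}_\Sigma$. Its subalgebra generated by the finite trees is $\mathbf{SRST}_\Sigma$, the classes of regular trees. In $\mathbf{SST}_A$ and $\mathbf{SRST}_A$, all letters of $A$ have rank 1.

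## 3. The transfer theorem

A *Park theory* here means a theory with $+$, $0$ and $\dagger$ satisfying the following two conditions.

**(P1)** Each $T(1,p)$ is a poset with binary join $+$ and least element $0$, and this structure extends componentwise to $T(n,p)$. Composition is monotone, $(f+f')\cdot y=f\cdot y+f'\cdot y$, and $0\cdot y=0$.

**(P2)** For $f:n\to n+p$ and $y:p\to q$, the morphism $f^\dagger\cdot y$ is the least $x$ with $f\cdot\langle x,y\rangle\le x$.

A least prefixed point of a monotone map is a fixed point, so $x=f^\dagger\cdot y$ satisfies $f\cdot\langle x,y\rangle=x$. Subalgebras of Park theories are Park theories. We say that $T$ *has finite meets* if every finite subset of every $T(1,p)$, including the empty subset, has a greatest lower bound.

A *model* is a set $D=T(1,q)$, where $T$ is a Park theory in which the variables have been interpreted. A term $t:n\to p$ acts on $D$ as the monotone map
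$$D^p\to D^n,\qquad d\mapsto t(d):=t\cdot d .$$
Then $(u\cdot v)(d)=u(v(d))$ and $(u+v)(d)=u(d)+v(d)$, while $u^\dagger(d)$ is the least $x$ with $u(x,d)\le x$.

Let $D$ and $E$ be models and let $C\subseteq D$. Call a map $g:C\to E$ *lax* if it is monotone and
$$f(g(c))\le g(f(c))$$
whenever $f$ is a variable of rank $k$, $c\in C^k$ and $f(c)\in C$. Maps are applied to tuples entrywise.

**Lemma 2.** *For every term $t:n\to p$ and every $d\in D^p$ there is a finite set $V(t,d)\subseteq D$, containing the entries of $d$ and $t(d)$, such that*
$$t(g(d))\le g(t(d))$$
*for every lax map $g$ whose domain contains $V(t,d)$.*

*Proof.* We collect the values met in evaluating $t$ at $d$. Let $V(t,d)$ consist of the entries of $d$ and $t(d)$, together with

- the sets $V(t_i,d)$, if $t$ is a tuple or sum of terms $t_i$;
- $V(v,d)\cup V(u,v(d))$, if $t=u\cdot v$;
- $V(u,(t(d),d))$, if $t=u^\dagger$.

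We prove the inequality by induction on $t$. For variables it is laxness. For $\pi_i$ and $0$ it is trivial, and tuples are treated componentwise. For composites and sums, monotonicity gives
$$u(v(g(d)))\le u(g(v(d)))\le g(u(v(d))),$$
$$u(g(d))+v(g(d))\le g(u(d))+g(v(d))\le g(u(d)+v(d)).$$
For $t=u^\dagger$, put $x=t(d)$. Then
$$u(g(x),g(d))\le g(u(x,d))=g(x),$$
so $t(g(d))\le g(x)$ by (P2). ∎

Call morphisms $s_j:1\to k_j$ of a Park theory *independent* if, for all $x:k_j\to0$ and every finite, possibly empty, family of morphisms $y_r:k_{j_r}\to 0$,
$$s_j\cdot x\le\sum_r s_{j_r}\cdot y_r\quad\Longrightarrow\quad j_r=j\ \text{ and }\ x\le y_r\ \text{ for some } r. \tag{I}$$
The theory *has independent constructors* if it contains an independent family for every finite list of ranks $k_1,\dots,k_m\ge 0$.

**Theorem 3.** *Let $N$ be a Park theory with independent constructors, and let $M$ be a Park theory with finite meets. Every identity that holds in $N$ holds in $M$.*

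*Proof.* Let $t=t'$ hold in $N$, where $t,t':n\to p$ have variables $f_1,\dots,f_m$ of ranks $k_1,\dots,k_m$. Fix an interpretation of these variables in $M$. Put $D=M(1,p)$ and $d=\mathbf 1_p\in D^p$, so that $t(d)$ and $t'(d)$ are the values of the two terms. By symmetry it suffices to prove $t(d)\le t'(d)$.

Regard the entries $d_1,\dots,d_p$ as further operations $f_{m+1},\dots,f_{m+p}$ of rank $0$ on $D$. Choose independent $s_1,\dots,s_{m+p}$ in $N$ with the same ranks as $f_1,\dots,f_{m+p}$. Make $E=N(1,0)$ a model by interpreting $f_j$ as $s_j$ for $j\le m$, and put $e=(s_{m+1},\dots,s_{m+p})\in E^p$. Let $C=V(t',d)$.

*A lax map $g:C\to E$.* Choose elements $g(c)\in E$, for $c\in C$, satisfying
$$g(c)=\sum\bigl\{\,s_j\cdot g(c')\ :\ 1\le j\le m+p,\ \ c'\in C^{k_j},\ \ f_j(c')\le c\,\bigr\}. \tag{1}$$
This is possible because $C$ is finite: the system has the form $x=G\cdot x$ for a morphism $G:|C|\to|C|$ of $N$, and $G^\dagger$ solves it.

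Increasing $c$ only adds summands, so $g$ is monotone. If $f_j(c')\in C$, then $s_j\cdot g(c')$ is a summand of $g(f_j(c'))$. For $j\le m$ this shows that $g$ is lax. For $j>m$ it shows that $e\le g(d)$.

*A lax map $h:E\to D$.* Define
$$h(x)=\bigwedge\{c\in C: x\le g(c)\}.$$
Then $h$ is monotone, and $h(g(c))\le c$ for all $c\in C$. We claim that
$$f_j(h(x))\le h(s_j\cdot x)\qquad\text{for all } j \text{ and all } x\in E^{k_j}. \tag{2}$$
Let $c\in C$ satisfy $s_j\cdot x\le g(c)$. By (1) and (I), there is $c'\in C^{k_j}$ with $f_j(c')\le c$ and $x\le g(c')$. Hence $h(x)\le c'$, and so $f_j(h(x))\le c$. Taking the meet over all such $c$ proves (2).

For $j\le m$, inequality (2) shows that $h$ is lax. For $j>m$ it shows that $d\le h(e)$.

*Conclusion.* Apply Lemma 2 to $h$, then the identity in $N$, then Lemma 2 to $g$:
$$t(d)\ \le\ t(h(e))\ \le\ h(t(e))\ =\ h(t'(e))\ \le\ h(t'(g(d)))\ \le\ h(g(t'(d)))\ \le\ t'(d).\qquad ∎$$

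## 4. The concrete theories

Let $\Delta$ be the ranked set with a letter $a$ of rank 2 and a letter $b$ of rank 0.

**Lemma 4.** *For every finite list of ranks, $\mathbf{SRST}_{\{a,b\}}$ and $\mathbf{Reg}_\Delta$ each contain a family satisfying* (I).

*Proof for $\mathbf{SRST}_{\{a,b\}}$.* Here both letters have rank 1. Write $b^ja\cdot u$ for a path labelled $b^ja$ followed by the tree $u$. In $\sum_r b^{j_r}a\cdot v_r$, a path from the root labelled $b^ja$ must end at the root of some $v_r$ with $j_r=j$. Following a simulation along this path, we obtain
$$b^ja\cdot u\le\sum_r b^{j_r}a\cdot v_r\quad\Longrightarrow\quad j_r=j\ \text{ and }\ u\le v_r\ \text{ for some } r. \tag{3}$$
Take the finite trees
$$s_j=b^ja\cdot\sum_{i=1}^{k_j}b^ia\cdot\pi_i .$$
If $s_j\cdot x\le\sum_r s_{j_r}\cdot y_r$, then (3) gives an $r$ with $j_r=j$ and
$$\sum_i b^ia\cdot x_i\le\sum_i b^ia\cdot y_{r,i}.$$
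Applying (3) to each summand on the left gives $x_i\le y_{r,i}$ for every $i$.

*Proof for $\mathbf{Reg}_\Delta$.* Encode finite lists of trees as trees, injectively, by
$$[\,]=b,\qquad [w_1,\dots,w_l]=a\,w_1\,[w_2,\dots,w_l].$$
The regular tree language $\Lambda=\{b,\ a\,z_2\,z_1\}^\dagger:1\to1$ consists of all lists $[z_1,\dots,z_1]$, including the empty one. Choose distinct variable-free trees $\tau_1,\tau_2,\dots$ and put, with $k=k_j$,
$$s_j=\{[\tau_j,z_1,\dots,z_k]\}\cdot\langle\Lambda\cdot\pi_1,\dots,\Lambda\cdot\pi_k\rangle .$$
Thus $s_j\cdot X$ consists of the trees $[\tau_j,\ell_1,\dots,\ell_k]$ in which each $\ell_i$ is a possibly empty list of members of $X_i$.

Suppose that the conclusion of (I) fails for $X$ and a finite family $(Y_r)$. For each $r$ with $j_r=j$, choose an index $i(r)$ and a tree $w_r\in X_{i(r)}\setminus Y_{r,i(r)}$. Let $\ell_i$ list those $w_r$ with $i(r)=i$. Then $[\tau_j,\ell_1,\dots,\ell_k]$ belongs to $s_j\cdot X$. It belongs to no $s_{j_r}\cdot Y_r$: if $j_r\ne j$ its first entry is wrong, and if $j_r=j$ the list $\ell_{i(r)}$ contains $w_r\notin Y_{r,i(r)}$. So the premise of (I) fails too. ∎

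**Lemma 5.** *Every power-set theory is a Park theory with finite meets. Every $\mathbf{SST}_\Sigma$ is a Park theory, and it has finite meets if $\Sigma$ is countable.*

*Proof.* For synchronization trees we work with representatives and with *homomorphisms*, that is, maps of vertices and edges preserving root, labels, sources and targets. A homomorphism gives a simulation. Conversely, a simulation gives a homomorphism by choosing matching edges level by level. For trees, $x\subseteq x'$ will mean that $x$ is an initial part of $x'$ with the same root.

*(P1).* For sets this is immediate from the definition of composition. For trees, the two equations hold by construction. Both $x$ and $y$ embed in $x+y$, and homomorphisms $x\to w$ and $y\to w$ combine to one from $x+y$ to $w$. So sum is join. Homomorphisms $f\to f'$ and $y\to y'$ combine to one from $f\cdot y$ to $f'\cdot y'$, so composition is monotone.

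*(P2).* Put $F_y(x)=f\cdot\langle x,y\rangle$. For both sets and trees, composition preserves $\subseteq$ and unions of increasing sequences in each argument. Indeed, each element, vertex or edge of a composite arises from finitely many elements, vertices or edges of the factors. Hence
$$0\subseteq F_y(0)\subseteq F_y^2(0)\subseteq\cdots,$$
and the union $U_y$ of this sequence satisfies $F_y(U_y)=U_y$. Associativity gives $F_{\mathbf 1_p}^k(0)\cdot y=F_y^k(0)$ by induction on $k$, compatibly with the inclusions. Therefore
$$U_{\mathbf 1_p}\cdot y=U_y. \tag{4}$$

Suppose that $F_y(x)\le x$. We show that $U_y\le x$. For sets, induction gives $F_y^k(0)\subseteq x$ for all $k$.

For trees, choose a homomorphism $\varphi:F_y(x)\to x$, componentwise. Let $F_y$ act on a homomorphism by applying it inside each inserted copy of the argument and fixing everything else. This action preserves the relation "extends". Let $\psi_0:0\to x$ be the unique homomorphism, and define
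$$\psi_{k+1}=\varphi\circ F_y(\psi_k):F_y^{k+1}(0)\to x .$$
Then $\psi_1$ extends $\psi_0$, so by induction $\psi_{k+1}$ extends $\psi_k$. The union of the $\psi_k$ is a homomorphism $U_y\to x$.

In both cases, then, $U_y$ is the least prefixed point of $F_y$. Taking $y=\mathbf 1_p$ shows that $f^\dagger$ exists and equals $U_{\mathbf 1_p}$. Now (4) gives (P2).

*Meets.* Power sets are complete lattices. For countable $\Sigma$, the tree in which every vertex has one outgoing edge for each letter and each exit is countable, and it is a greatest element.

The meet of trees $x$ and $y$ is their synchronous product. Its vertices are pairs of vertices. Each pair of equally labelled edges $v\to(v_i)_i$ and $w\to(w_i)_i$ gives an edge $(v,w)\to((v_i,w_i))_i$ with that label, and we keep the part reachable from the pair of roots. The projections to $x$ and $y$ are homomorphisms. Homomorphisms from any tree to $x$ and to $y$ pair to a homomorphism into the product. ∎

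## 5. Proof of Theorem 1

We show that validity in each listed class is equivalent to the following condition:

$(*)$ The identity $t=t'$ holds in every Park theory with finite meets.

Assume $(*)$. By Lemma 5, the identity holds in all power-set theories, and in $\mathbf{SST}_\Sigma$ for countable $\Sigma$. For arbitrary $\Sigma$, the finitely many trees interpreting the variables use only countably many letters. No operation introduces new letters; for dagger this follows from the construction of $U_y$. So the identity holds in every $\mathbf{SST}_\Sigma$. Every theory in Theorem 1 is a subalgebra of a power-set theory or of some $\mathbf{SST}_\Sigma$, so the identity holds in all of them.

Conversely, $\mathbf{TreeLang}_\Delta$ is a subalgebra of the power-set theory $\mathbf{Lang}_{\{a,b\}}$: trees are words, substitution and union agree, and in both theories dagger is the union of the same iterates. It follows that $\mathbf{Reg}_\Delta$ is a subalgebra of $\mathbf{CFL}_{\{a,b\}}$.

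Thus each class in items 1–3 has a member with $\mathbf{Reg}_\Delta$ as a subalgebra. Each class in items 4–5 has a member with $\mathbf{SRST}_{\{a,b\}}$ as a subalgebra. This remains true when $A=\{a,b\}$ is fixed. An identity valid in any of these classes therefore holds in $\mathbf{Reg}_\Delta$ or in $\mathbf{SRST}_{\{a,b\}}$. By Lemmas 4 and 5, both are Park theories with independent constructors, so Theorem 3 gives $(*)$. ∎

**Remark 6.** The theory $\mathbf{SST}_{\{a\}}$ is not $\omega$-continuous. The chain $(a^k\cdot0)_{k\ge0}$ has supremum $u=\sum_k a^k\cdot 0$. However,
$$a\cdot u\not\le\sum_k a^{k+1}\cdot0,$$
because no finite path simulates $u$. This is why Lemma 5 uses unions of trees instead of suprema of simulation classes. The union of this chain is the infinite path $a^\dagger$, which lies strictly above $u$.
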